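\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\C{{\mathrm C}}
\def\N{{\mathrm N}}
\def\Cen{{\mathrm Z}}
\def\supp{\mathrm{supp}}
\def\tT{\widetilde T}
\def\bG{\overline G}
\def\bH{\overline H}

\begin{document}

\title{Recognizing a group but not its generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnote{2020 AMS Classification: 20A15, 03C60, 03C50, 20E22.}}
\setcounter{footnote}{0}

\begin{abstract}
We construct a two-generator group $G$ that is determined among finitely generated groups by one first-order sentence, but is not a prime model of its theory. This answers a question of Oger and Sabbagh. The sentence uses double centralizers to define a family of copies of Thompson's group $T$ in the central quotient of $G$, and uses the centre of $G$ to count them.
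\end{abstract}

\section{Introduction}

Following Nies \cite{N03}, we call a finitely generated group {\em quasi-finitely axiomatizable} (QFA) if it satisfies a first-order sentence that, up to isomorphism, holds in no other finitely generated group. A group is {\em prime} if it embeds elementarily in every model of its theory. In 2006, Oger and Sabbagh \cite{OS} found a link between these notions.

\begin{thm}\label{OSthm}
A finitely generated nilpotent group is QFA if and only if it is prime.
\end{thm}

They asked how the two properties are related for finitely generated groups in general. Theorem \ref{OSthm} was extended to nilpotent-by-finite groups by Oger \cite{O} and to polycyclic-by-finite groups by Lasserre \cite{L13}. Khelif \cite{K} showed that a finitely generated group bi-interpretable with the ring $\Z$ has both properties. This has become a standard route to QFA groups; see \cite{KMO} for recent work on wreath products.

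Nies \cite{N07} showed that finitely generated prime groups need not be QFA. The other half of the question, whether every QFA group is prime, is discussed in his survey \cite{Nsur} and appears to have remained open. We answer it.

\begin{theorem}\label{A}
There is a two-generator group $G$ with soluble word problem that is QFA but not prime.
\end{theorem}

No other group can serve as a prime model in its place.

\begin{theorem}\label{B}
The group $G$ in Theorem \ref{A} can be chosen to have no proper elementary subgroup. Its theory then has no prime model.
\end{theorem}

Here is the mechanism. The central quotient of $G$ contains infinitely many commuting copies of $T$, which one generator permutes in finite orbits. For each $m$ there are $h(m)$ orbits of length proportional to $m$, where $h$ grows very fast. The other generator marks each of these orbits with one of $h(m)$ permitted labels. A formula can specify the number of orbits and the permitted labels, but no formula can say that the labels are distinct. In a finitely generated group, however, they have to be distinct for almost all $m$, and then each permitted label occurs exactly once.

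To speak of the copies of $T$ we adapt an idea of Wilson \cite{W} and of Glass and Wilson \cite{GW}, who recover rigid stabilizers as double centralizers by examining which conjugates commute. Wilson \cite{Wc} has used this idea for components of finite groups. We also borrow from B.~H. and H.~Neumann \cite{NN} the device of generating a direct product by placing labels far apart, and from P.~Hall \cite{H} the observation that equally marked simple groups generate only a diagonal subgroup. Section 3 is a composition argument in the manner of Feferman and Vaught \cite{FV}.

\section{Preliminaries and a reduction}

Groups act on the right, with $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Centralizers, normalizers and centres are denoted by $\C$, $\N$ and $\Cen$, and $\C^2(X)$ means $\C(\C(X))$. Direct products are restricted unless we call them Cartesian. For basic model theory we refer to \cite{Ho}.

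\begin{remark}\label{central}
Let $H$ be a group and $\bH=H/\Cen(H)$.

(a) If $f\in H$ centralizes a perfect subgroup $S$ of $\bH$, then it centralizes the preimage of $S$, because $g\mapsto[g,f]$ induces a homomorphism $S\to\Cen(H)$. Similarly, two automorphisms of a perfect group that agree modulo its centre are equal.

(b) If a word $w$ has exponent sum zero in each variable, then its value in $H$ depends only on the images of its arguments in $\bH$. For a tuple $\bar g$ from $\bH$ we denote this element {\em of $H$} by $w(\bar g)$.
\end{remark}

Thompson's group $T$ is an infinite, finitely presented, simple group of piecewise linear homeomorphisms of $\RR/\Z$; see \cite{CFP}. Let $\tT$ be the group of all lifts to $\RR$ of elements of $T$, studied in \cite{GS}. Its centre is generated by the unit translation $\zeta$, and $\tT/\langle\zeta\rangle=T$. Thus $\tT$ is finitely presented. Both groups have soluble word problem. Moreover $\tT$ is perfect. Indeed, its abelianization is generated by the image of $\zeta$, and $\zeta$ has an $n$th root for every $n$, namely a lift of an element of order $n$ that permutes $n$ consecutive intervals cyclically.

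Let $\tilde\rho$ be translation by $1/2$ and $\rho$ its image in $T$. We fix the following data.
\begin{itemize}
\item Conjugates $\tilde s_1,\dots,\tilde s_r$ of $\tilde\rho$ whose images $s_1,\dots,s_r$ generate $T$, with $r$ odd and $[s_1,s_2]\ne1$. As $\tilde s_i^{\,2}=\zeta$, they generate $\tT$. Put $\bar s=(s_1,\dots,s_r)$ and $\ell=r+2$.
\item A finite set $R$ of defining relations for $\tT$ on these generators.
\item A word $w$ with all exponent sums zero and $w(\tilde s_1,\dots,\tilde s_r)=\zeta$.
\item A word $c$ such that $c(\bar s)$ has infinite order in $T$.
\item A computable sequence $\tilde a_1,\tilde a_2,\dots$ of conjugates of $\tilde\rho$ whose images $a_1,a_2,\dots$ in $T$ are distinct.
\end{itemize}
Define computable functions by
$$\nu_0(k)=2^{k^3+2k^2},\qquad \nu_{q+1}(k)=2^{\nu_q(k+1)},\qquad h(m)=1+\nu_{\ell m^2}(\ell).$$

We need one substantial result about $T$.

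\begin{prop}[Lasserre \cite{L14}]\label{las}
The group $T$ is bi-interpretable, with parameters, with the ring $\Z$. It is QFA and prime.
\end{prop}

In a prime group the orbit of any tuple under the automorphism group is definable without parameters \cite[Section 7.2]{Ho}. Hence there is a formula $\theta$ such that, for every finitely generated group $S$ and every $\bar u\in S^r$,
\begin{equation}\label{theta}
S\models\theta(\bar u)\iff \bar s\mapsto\bar u\ \text{ extends to an isomorphism }T\to S.
\end{equation}
By bi-interpretability, every recursively enumerable relation on $T$ is definable with parameters, and the parameters are words in $\bar s$. So there is also a formula $\eta$ such that, for all $m\geq1$ and $v\in T$,
\begin{equation}\label{eta}
T\models\eta(\bar s,c(\bar s)^{\ell m-1},v)\iff v\in\{a_1,\dots,a_{h(m)}\}.
\end{equation}

We now construct $G$. Let $\Lambda$ be the set of pairs $(m,j)$ with $m\geq1$ and $1\leq j\leq h(m)$. For $\lambda=(m,j)$ put $O_\lambda=\{\lambda\}\times\Z/\ell m\Z$. The point $(\lambda,p)$ has {\em level} $m$ and {\em position} $p$. Let $\Omega$ be the union of the sets $O_\lambda$. Integers act on $\Omega$ by addition to positions.

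Take a copy $\tT_\omega$ of $\tT$ for each $\omega\in\Omega$. Let $E_\lambda$ be the central product of the groups $\tT_\omega$ with $\omega\in O_\lambda$, in which all copies of $\zeta$ are identified with one element $z_\lambda$. Let $x_\lambda\in E_\lambda$ be the product of $z_\lambda^{-(r+1)/2}$ and the $r+1$ elements
$$\tilde s_i\ \text{ in position } im\quad(1\leq i\leq r),\qquad \tilde a_j\ \text{ in position }(r+1)m.$$
Then $x_\lambda^2=1$.

Let $P$ be the quotient of the Cartesian product of the groups $E_\lambda$ by the subgroup generated by all elements $z_\lambda z_\mu^{-1}$. The common image $z$ of the elements $z_\lambda$ has infinite order. The groups $\tT_\omega$ generate a perfect normal subgroup $L$ of $P$, which is their central product over $\langle z\rangle$. Let $x\in P$ be the image of $(x_\lambda)_{\lambda\in\Lambda}$. In each $E_\lambda$, carry $\tT_\omega$ identically to $\tT_{\omega+1}$; this induces an automorphism $t$ of $P$. We set
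$$G=\langle t,x\rangle L\leq P\rtimes\langle t\rangle,\qquad \bG=G/\langle z\rangle,\qquad K=L/\langle z\rangle.$$
Thus $K$ is the direct product of copies $T_\omega$ of $T$. An element $b$ of $P$ acts on $T_\omega$ as conjugation by a unique element $b(\omega)$ of $T$, its {\em label} at $\omega$. We use the same letters for elements and for their images modulo the centre.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(a)] Each element of $G$ has the form $t^nx^{t^{i_1}}\cdots x^{t^{i_k}}g$ with $i_1<\dots<i_k$ and $g\in L$. Unless $n=k=0$, there are infinitely many $\omega$ for which it does not centralize $T_\omega$. Consequently $\C_G(K)=\Cen(G)=\langle z\rangle$, and $G/L$ is the wreath product
$$(\Z/2\Z)\wr\Z=\langle\, t,x\mid x^2=1,\ [x,x^{t^n}]=1\ (n\ne0)\,\rangle.$$
\item[\rm(b)] $G=\langle t,x\rangle$, and $G$ has soluble word problem.
\end{enumerate}
\end{lemma}

\begin{proof}
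(a) The elements $x_\lambda$ and $x_\lambda^{t^n}$ commute unless the level of $\lambda$ divides $n$. So $[x,x^{t^n}]\in L$ for $n\neq 0$, and since $x^2=1$ we obtain the stated form. If $n\ne0$, the element moves all $T_\omega$ of large level. If $n=0$ and $k>0$, it has a non-trivial label on each level greater than $i_k-i_1$. The remaining assertions follow.

(b) Let $U$ be the subgroup of $\bG$ generated by the elements $x^{t^n}$. For each $\omega$, the homomorphism $b\mapsto b(\omega)$ maps $U$ onto $T$. We claim that $b\mapsto(b(\omega),b(\omega'))$ maps $U$ onto $T\times T$ when $\omega\ne\omega'$. If not, then since $T$ is simple, some automorphism of $T$ takes $x(\omega+n)$ to $x(\omega'+n)$ for all $n$. The set of $n$ with $x(\omega+n)\ne1$ determines the level and position of $\omega$, so $\omega'$ has the same level and position. The automorphism therefore fixes each $s_i$ and is trivial. As the elements $a_j$ are distinct, we get $\omega=\omega'$. This proves the claim.

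Fix $\omega$. Since $[s_1,s_2]\ne1$, some conjugate of $[x,x^{t^m}]$ by a power of $t$, where $m$ is the level of $\omega$, has non-trivial label at $\omega$. Among the elements $g\in U\cap K$ with $g(\omega)\ne1$, choose one with the fewest non-trivial labels. If $g(\omega')\ne1$ with $\omega'\ne\omega$, take $b\in U$ with $b(\omega')=1$ and $[g(\omega),b(\omega)]\ne1$; then $[g,b]$ contradicts the choice of $g$. So $g\in T_\omega$, and its $U$-conjugates generate $T_\omega$. Hence $G=\langle t,x\rangle\langle z\rangle$, and so $\langle t,x\rangle$ contains $[L,L]=L$.

Finally, consider a word of length $n$ in $t,x$. We can decide whether it is trivial in $G/L$. If it is, we rewrite it as a product of elements $x^{t^i}$ with $|i|\leq n$, each occurring an even number of times. This product is trivial in each $E_\lambda$ of level greater than $2n$, and what remains is a calculation in a central product of finitely many copies of $\tT$.
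\end{proof}

Our theorems reduce to two statements about $G$.

\begin{prop}\label{hide}
Every formula without parameters that is satisfied in $G$ by $(t,x)$ is also satisfied by a pair that does not generate $G$.
\end{prop}

\begin{prop}\label{recog}
The group $G$ is QFA and has no proper elementary subgroup.
\end{prop}

If $G$ were prime, then some formula would define the orbit of $(t,x)$ under the automorphism group. This orbit consists of generating pairs, contrary to Proposition \ref{hide}. So Theorem \ref{A} follows from Lemma \ref{basic} and Proposition \ref{recog}. A prime model of the theory of $G$ would embed elementarily in $G$, and so would be isomorphic to $G$. This gives Theorem \ref{B}.

We prove Proposition \ref{hide} in Section 3. The rest of the paper is concerned with Proposition \ref{recog}.

\section{A technical lemma}

For $a\in T$, let $\sigma(a)$ be the lift of $a$ that takes $0$ into $[0,1)$. Then $\sigma(a)\sigma(b)$ takes $0$ into $[0,2)$, so that
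$$\sigma(a)\sigma(b)=\sigma(ab)\zeta^{\varepsilon(a,b)}\qquad\text{with }\ \varepsilon(a,b)\in\{0,1\}.$$
It is essential that $\varepsilon$ takes only finitely many values.

In this section we regard multiplication as a ternary relation. Let $T^*$ be $T$ with the additional binary relation $\varepsilon(a,b)=1$. We use $\equiv_q$ for agreement on all formulae of quantifier rank at most $q$. Equivalently, the second player wins the Ehrenfeucht--Fra\"\i ss\'e game with $q$ rounds \cite[Section 3.3]{Ho}. There are at most $\nu_q(k)$ classes of $k$-tuples from $T^*$ under $\equiv_q$. For $q=0$ this follows by counting atomic formulae, and the $\equiv_{q+1}$-class of a tuple is determined by the set of $\equiv_q$-classes of its one-point extensions.

\begin{lemma}\label{game}
Let $\lambda=(m,j)\in\Lambda$ and $v\in T$, and suppose that
$$(T^*,1,\bar s,a_j)\equiv_{\ell m^2}(T^*,1,\bar s,v).$$
Then there is an element $y\in Lx$ with $(G,t,x)\equiv_m(G,t,y)$, whose labels are those of $x$ except that $y(\lambda,(r+1)m)=v$.
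\end{lemma}

\begin{proof}
Put $k=\ell m$ and identify $E_\lambda$ with its image in $G$. Let $G_\lambda$ be the group of elements of $G$ that act on $E_\lambda$ as some power $t^e$, and let $\pi\colon G_\lambda\to\Z/k\Z$ record $e$. Each element of $P$ induces an inner automorphism of $E_\lambda$. Hence $G=E_\lambda G_\lambda$, and $E_\lambda\cap G_\lambda=\langle z\rangle$.

For $u=(u_p)\in T^{\Z/k\Z}$, let $\sigma(u)\in E_\lambda$ be the product of the elements $\sigma(u_p)$ placed in the positions $p$. Every element of $G$ is uniquely of the form $\sigma(u)g$ with $g\in G_\lambda$. We call the $u_p$ its {\em coordinates} and $g$ its {\em remainder}. The equation $\sigma(u)g\cdot\sigma(u')g'=\sigma(u'')g''$ holds if and only if
\begin{equation}\label{mult}
u_pu'_{p+\pi(g)}=u''_p\ \text{ for all }p\qquad\text{and}\qquad z^{\sum_p\varepsilon(u_p,\,u'_{p+\pi(g)})}gg'=g''.
\end{equation}
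The coordinates of $t$ are trivial, and those of $x$ are its labels on $O_\lambda$. Let $y$ have the same remainder and coordinates as $x$, except for the coordinate $v$ in position $(r+1)m$.

The second player uses the following strategy in the game with $m$ rounds on $(G,t,x)$ and $(G,t,y)$. When $\sigma(u)g$ is played in either structure, she treats its $k$ coordinates as $k$ moves on the corresponding side of the game on $T^*$. If $u^*$ is the tuple of her replies under a winning strategy there, she plays $\sigma(u^*)g$. This uses $km=\ell m^2$ rounds of the game on $T^*$.

At the end, corresponding elements of $G$, including the parameters, have equal remainders, and their coordinates correspond under a partial isomorphism of $T^*$. So equality is preserved, and by (\ref{mult}) multiplication is preserved too, in both directions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hide}]
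Write the formula in relational form and let $m\geq1$ bound its quantifier rank. The tuples $(1,\bar s,a_j)$ have length $\ell$. By the definition of $h$, there are distinct $j,j'\leq h(m)$ for which Lemma \ref{game} applies with $v=a_{j'}$. The resulting pair $(t,y)$ satisfies the formula.

The element $y$ has the same labels on $O_{(m,j)}$ as on $O_{(m,j')}$. So $t$ and $y$ normalize the diagonal subgroup of the corresponding factor $T^{\ell m}\times T^{\ell m}$ of $K$. This subgroup is not normal in $K$, and therefore $\langle t,y\rangle\ne G$.
\end{proof}

\section{Centralizers: the group $G$}

Let $H$ be any group and $\bH=H/\Cen(H)$. From now on centralizers and normalizers are taken in $\bH$. Call a subgroup $S\neq1$ of $\bH$ {\em local} if $S=\C^2(\bar u)$ for some $r$-tuple $\bar u$ and each conjugate of $S$ either equals $S$ or centralizes $S$. A {\em block} is a minimal local subgroup. The blocks form a family that is definable without parameters, by the same formulae in every group.

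\begin{lemma}\label{blocks}
The blocks of $\bG$ are precisely the subgroups $T_\omega$.
\end{lemma}

\begin{proof}
An element of $\C^2(T_\omega)$ centralizes $T_{\omega'}$ for all $\omega'\ne\omega$. By Lemma \ref{basic}(a) it lies in $K$, and so in $T_\omega$. Thus $T_\omega$ is the double centralizer of a generating $r$-tuple, and it is local.

It now suffices to show that each local subgroup $S$ contains some $T_\omega$. Let $N$ be the normal closure of $S$; it normalizes $S$. Take $a\in S\setminus\{1\}$ and $\omega$ such that $a$ does not centralize $T_\omega$. Whether or not $a$ normalizes $T_\omega$, there is $b\in T_\omega$ such that the element $[a,b]$ of $K$ has non-trivial label at $\omega$. The commutators $[[a,b],b']$ with $b'\in T_\omega$ generate a non-trivial normal subgroup of $T_\omega$, hence all of it. They lie in $N$, and so $T_\omega$ normalizes $S$. But then they lie in $S$.
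\end{proof}

For arbitrary $H$, let $B$ be the group of elements of $\bH$ that normalize every block, and put $A=\bH/B$. For $b\in B$, let $\supp(b)$ be the set of blocks not centralized by $b$. An {\em orbit} will mean a conjugacy class of blocks. When $A$ is abelian we write it additively, and $S+n$ denotes the image of a block $S$ under $n\in A$.

\begin{lemma}\label{arith}
For $H=G$, the group $A$ is infinite cyclic and generated by the image of $t$. If it is identified with $\Z$ so that this image is $1$, then its order and multiplication are definable with the parameter $t$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas \ref{basic}(a) and \ref{blocks}. A block of level $m$ is fixed by $\ell n$ if and only if $m$ divides $n$. So $n$ divides $n'$ if and only if every block fixed by $\ell n$ is fixed by $\ell n'$, and divisibility is definable.

The rest is classical (cf.\ \cite{R}). Taking least common multiples up to sign, $n^2+n$ is the only least common multiple $y$ of $n$ and $n+1$ for which $y-2n$ is a least common multiple of $n$ and $n-1$. This defines squaring and hence multiplication. The non-negative integers are the sums of four squares.
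\end{proof}

Fix the formulae given by Lemma \ref{arith}, and a formula defining $h$ in the ring $\Z$. We list seven properties of a group $H$ with distinguished elements $t,x,z$. Arithmetical statements about $A$ are to be read through these formulae, and the notation introduced after each property presupposes the properties listed so far.

\begin{enumerate}
\item[(P1)] In $H$, the element $z$ is central and $x^2=1$. In $\bH$, we have $x\in B$, distinct blocks commute, $\N(S)=S\times\C(S)$ for each block $S$, and only the identity centralizes all blocks.

\item[(P2)] The group $A$ is abelian and $|A:2A|=2$. The chosen formulae define on $A$ a translation-invariant total order whose least positive element is the image $1$ of $t$, and a binary operation with $n\cdot0=0$ and $n\cdot(n'+1)=n\cdot n'+n$.

\item[(P3)] For each block $S$ there is $m\geq1$ in $A$, the {\em level} of $S$, such that $S+n=S$ if and only if $n$ is a multiple of $\ell m$. Every $m\geq1$ is the level of some block.
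\end{enumerate}

For $b\in B$ and a block $S$, let $b_S$ be the projection of $b$ to the first factor of $S\times\C(S)$. For an orbit $O$, let $D_O$ be the group of elements $d\in B$ that commute with $t$ and have $\supp(d)\subseteq O$.

\begin{enumerate}
\item[(P4)] For each orbit $O$ and each $S\in O$, the map $d\mapsto d_S$ is an isomorphism $D_O\to S$.
\end{enumerate}

For $b\in B$ and $S\in O$, let $b(S)$ be the element $d\in D_O$ with $d_S=b_S$. This allows us to compare labels within one orbit. Since $t$ centralizes $D_O$, we have $b^t(S+1)=b(S)$.

\begin{enumerate}
\item[(P5)] For each orbit $O$, of level $m$ say, there are $S\in O$, elements $u_1,\dots,u_r,v$ of $D_O$ and $b\in B$ such that:
\begin{enumerate}
\item[(a)] $x(S+im)=u_i$ for $1\leq i\leq r$, $x(S+(r+1)m)=v$, and $x(S')=1$ for all other $S'\in O$;
\item[(b)] $b(S)=1$, and $b(S'+1)=b(S')c(\bar u)$ for all $S'\in O$ with $S'+1\ne S$;
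\item[(c)] $D_O\models\theta(\bar u)\wedge\eta(\bar u,b(S-1),v)$;
\item[(d)] the elements $(u_1)_S,\dots,(u_r)_S$ have preimages in $H$ that satisfy the relations $R$ and at which $w$ takes the value $z$.
\end{enumerate}

\item[(P6)] For each $b\in B$ there is $n\geq0$ in $A$ such that:
\begin{enumerate}
\item[(a)] each block in $\supp(b)$ of level greater than $2n$ has the form $S+i$ with $S\in\supp(x)$ and $|i|\leq n$;
\item[(b)] for each $i$ with $|i|\leq n$, either $b(S+i)=1$ for all $S\in\supp(x)$ of level greater than $2n$, or $b(S+i)=x(S)$ for all such $S$.
\end{enumerate}
\end{enumerate}

The support of a tuple $\bar g\in B^r$ is the union of the supports of its entries. Call $\bar g$ a {\em counter} if the blocks $S$ in its support have bounded level and all satisfy $w(\bar g_S)=z$. Here and below $w$ is evaluated in $H$, as in Remark \ref{central}(b).

\begin{enumerate}
\item[(P7)]
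\begin{enumerate}
\item[(a)] If $\bar g$ is a counter with non-empty support, then $w(\bar g)\ne1$.
\item[(b)] For each $m\geq1$ there are counters $\bar g$, $\bar g'$ with $w(\bar g)=w(\bar g')$, such that the support of $\bar g$ is the set of all blocks of level $m$ and the support of $\bar g'$ is a single orbit of level $m\,h(m)$.
\item[(c)] Each element of $\Cen(H)$ equals $w(\bar g)^{\pm1}$ for some counter $\bar g$.
\end{enumerate}
\end{enumerate}

We may represent blocks by $r$-tuples, orbits by any of their blocks, and elements of $A$ by elements of $H$. Hence (P1)--(P7) are expressed by a single formula $\varphi(t,x,z)$ of the language of groups.

\begin{prop}\label{holds}
The formula $\varphi(t,x,z)$ holds in $G$.
\end{prop}

\begin{proof}
Properties (P1)--(P3) follow from the construction and Lemmas \ref{basic}, \ref{blocks} and \ref{arith}. The orbits correspond to the sets $O_\lambda$, and $D_O$ is the diagonal copy of $T$ in the product of the blocks in $O$. This gives (P4), and identifies $b(T_\omega)$ with the label $b(\omega)$.

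For (P5) and $\lambda=(m,j)$, take $S$ in position $0$, $\bar u=\bar s$ and $v=a_j$, and take $b\in K$ with label $c(\bar s)^p$ in position $p$ for $0\leq p<\ell m$.

For (P6), write $b=x^{t^{i_1}}\cdots x^{t^{i_k}}g$ with $i_1<\dots<i_k$ and $g\in K$. Choose $n$ to bound $|i_1|,\dots,|i_k|$ and the levels occurring in $\supp(g)$. On levels greater than $2n$, the blocks $S+i$ with $S\in\supp(x)$ and $|i|\leq n$ are all distinct, and (P6) follows.

A counter in $\bG$ is a tuple from $K$. Evaluating $w$ in the central product $L$, we find that $w(\bar g)=z^k$, where $k$ is the size of the support of $\bar g$. Every finite set of blocks is the support of a counter, and both sets in (P7)(b) have size $\ell m\,h(m)$. So (P7) holds.
\end{proof}

\section{Centralizers: finitely generated models}

In this section {\em $H$ is a finitely generated group with elements $t,x,z$ that satisfy $\varphi$}. We do not assume that these elements generate $H$. Let $K_H$ be the subgroup of $\bH$ generated by the blocks. By (P1), it is their direct product, and it consists of the elements of $B$ with finite support.

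\begin{lemma}\label{orbits}
\begin{enumerate}
\item[\rm(a)] The group $A$ is $\Z$ with its usual order and multiplication, and the image of $t$ is $1$. An orbit of level $m$ has $\ell m$ elements.
\item[\rm(b)] With the notation of {\rm(P5)}, there is an isomorphism $T\to D_O$ taking $\bar s$ to $\bar u$ and $a_j$ to $v$ for some $j\leq h(m)$. In particular, each block is isomorphic to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The abelian group $A$ is finitely generated and ordered, so it is free, and its rank is $1$ since $|A:2A|=2$. The rest follows from (P2) and (P3).

(b) By (a), the group $\N(S)$ has finite index in $\bH$ and so is finitely generated. By (P1) and (P4), $D_O$ is a quotient of it. Thus (\ref{theta}) provides an isomorphism $T\to D_O$ taking $\bar s$ to $\bar u$. By (P5)(b) we have $b(S-1)=c(\bar u)^{\ell m-1}$, and (\ref{eta}) identifies $v$.
\end{proof}

For each orbit we fix one choice of the data in (P5), and we call $(m,j)$ the {\em type} of the orbit.

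\begin{lemma}\label{count}
For each $m\geq1$ there are exactly $h(m)$ orbits of level $m$. The centre of $H$ is infinite cyclic, generated by $z$.
\end{lemma}

\begin{proof}
Let $\bar g$ be a counter with support $F$, and let $S\in F$. The elements $f_i=g_i(g_i)_S^{-1}$ centralize $S$ and form a counter $\bar f$ with support $F\setminus\{S\}$. By Remark \ref{central}(a) their preimages centralize the preimage of $S$. Hence
\begin{equation}\label{step}
w(\bar g)=w(\bar f)\,w(\bar g_S)=w(\bar f)\,z.
\end{equation}
A counter with empty support is trivial. So $w(\bar g)=z^{|F|}$ whenever $F$ is finite.

The counters $\bar g'$ in (P7)(b) have arbitrarily large finite supports. By removing blocks we obtain counters with supports of all finite sizes, and (P7)(a) shows that $z$ has infinite order.

Now let $\bar g$ be as in (P7)(b), so that $F$ is the set of blocks of level $m$. Then $w(\bar g)=z^k$ with $k=\ell m\,h(m)$. If $F$ had more than $k$ elements, then $k$ applications of (\ref{step}) would give a counter with non-empty support and value $1$, contrary to (P7)(a). So $F$ is finite, and $|F|=k$ since $z^{|F|}=z^k$. Thus there are $h(m)$ orbits of level $m$.

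It follows that all counters have finite support, and (P7)(c) gives $\Cen(H)=\langle z\rangle$.
\end{proof}

Part (b) of the next lemma is the point at which finite generation supplies what no formula can express.

\begin{lemma}\label{distinct}
\begin{enumerate}
\item[\rm(a)] $\bH=\langle t,x\rangle K_H$.
\item[\rm(b)] For all but finitely many $m$, each pair $(m,j)$ with $1\leq j\leq h(m)$ is the type of exactly one orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\bH=\langle t\rangle B$ by Lemma \ref{orbits}(a). Let $b\in B$ and take $n$ as in (P6). Let $b'$ be the product of the elements $x^{t^i}$ over those $i$ for which the second alternative in (P6)(b) holds. On levels greater than $2n$ these elements have disjoint supports, by (P5)(a). Hence $b(S)=b'(S)$ for every block $S$ of level greater than $2n$. By Lemma \ref{count} there are only finitely many other blocks, and so $b\in b'K_H$.

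(b) By (a) and finite generation, there is $m_0$ such that $\bH$ is generated by $t$, $x$ and the blocks of level at most $m_0$. Suppose that two distinct orbits have the same type $(m,j)$ with $m>m_0$. The chosen data identify the product of the blocks in each of them with $T^{\Z/\ell m\Z}$. The element $t$ acts in the same way on the two products, and so does $x$. The diagonal subgroup is therefore normalized by $t$ and $x$. It is also centralized by the blocks of level at most $m_0$, so it is normal in $\bH$. This is impossible, since it is not normal in $K_H$.

So for $m>m_0$ the orbits of level $m$ have distinct types. There are $h(m)$ such orbits and $h(m)$ possible types.
\end{proof}

\section{Proof of Proposition \ref{recog}}

\begin{proof}
By Proposition \ref{holds}, $G$ satisfies the sentence $(\exists t,x,z)\,\varphi(t,x,z)$. Let $H$ be a finitely generated group that satisfies it, with witnesses $t',x',z'$. We reserve $t,x,z$ for the elements of $G$. Let $L_H$ be the preimage of $K_H$ in $H$.

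We first correct the finitely many exceptional levels in Lemma \ref{distinct}(b). The elements $a_j$ are all conjugate in $T$. So, by conjugating $x'$ by an element of the block $S+(r+1)m$ in (P5), we can change the type of one orbit to any other type of the same level, without altering any other label. By Lemma \ref{count}, after finitely many such steps each $\lambda\in\Lambda$ is the type of exactly one orbit. We still have $x'^2=1$ and $H=\langle t',x'\rangle L_H$.

Next we construct an isomorphism $\iota\colon L\to L_H$. Consider the orbit of type $\lambda=(m,j)$ and its chosen block $S$. By (P5)(d) there is a homomorphism $\tT_{(\lambda,0)}\to H$ that takes $\zeta$ to $z'$ and induces the isomorphism $s_i\mapsto(u_i)_S$ from $T$ to $S$. Following it by conjugation by $t'^p$, we obtain a homomorphism defined on $\tT_{(\lambda,p)}$. This depends only on $p$ modulo $\ell m$, since $t'^{\,\ell m}$ centralizes $S$ by (P4) and hence centralizes its preimage. The images of these homomorphisms commute with each other by Remark \ref{central}(a), and all copies of $\zeta$ are sent to $z'$. So together they define a homomorphism $\iota\colon L\to L_H$. It induces isomorphisms $\langle z\rangle\to\Cen(H)$, by Lemma \ref{count}, and $K\to K_H$. Thus it is an isomorphism.

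Modulo the centres, $\iota$ carries the actions of $t$ and $x$ to those of $t'$ and $x'$. Since $L$ is perfect, it does so on $L$ itself. The graph $\Delta$ of $\iota$ is therefore normal in
$$\Gamma=\langle (t,t'),(x,x'),\Delta\rangle\leq G\times H.$$

Let $n\ne0$, and put $g=[x,x^{t^n}]\in L$ and $g'=[x',x'^{\,t'^n}]$. Since $(g,g')$ normalizes $\Delta$, the elements $g'$ and $\iota(g)$ act in the same way on $L_H$. By (P1) and Lemma \ref{count}, $g'=\iota(g)z'^e$ for some integer $e$. So the image of $(g,g')$ in $\Gamma/\Delta$ is that of $(1,z'^e)$, and it is central. A central commutator $[a,b]$ with $a^2=1$ satisfies $[a,b]^2=[a^2,b]=1$. Hence $(1,z'^{\,2e})\in\Delta$, and $e=0$.

The two generators of $\Gamma/\Delta$ thus satisfy the defining relations of $G/L$ given in Lemma \ref{basic}(a). So the projection $\Gamma\to G$ induces an isomorphism $\Gamma/\Delta\to G/L$. It also maps $\Delta$ isomorphically onto $L$, and therefore it is bijective. In other words, $\Gamma$ is the graph of a homomorphism $G\to H$ extending $\iota$. This homomorphism is surjective because $H=\langle t',x'\rangle L_H$. Its kernel meets $L$ trivially, so centralizes $L$, and so lies in $\langle z\rangle\leq L$ by Lemma \ref{basic}(a). Hence $G\cong H$, and $G$ is QFA.

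Finally, let $M$ be an elementary subgroup of $G$. It contains elements $t',x',z'$ that satisfy $\varphi$ in $G$. By Lemmas \ref{blocks} and \ref{distinct}(a) we have $G=\langle t',x'\rangle L$. For each $m$, the set of blocks of level $m$ is finite and definable over $t'$. By elementarity, each of these blocks is the double centralizer of the image of an $r$-tuple from $M$. By elementarity again, it contains the image of an $r$-tuple from $M$ that satisfies $\theta$ in the block, and this image generates the block by (\ref{theta}). Thus $L\leq M\langle z\rangle$, so that $L=[L,L]\leq M$ and $M=G$.
\end{proof}

Theorems \ref{A} and \ref{B} now follow as explained in Section 2.

\end{document}
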